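\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EL}{\mathcal{E}_{\mathrm{L}}}
\newcommand{\DL}{\mathcal{D}_{\mathrm{L}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\kc}{\kappa_{\mathrm{C}}}
\newcommand{\an}[1]{\|#1\|_{\underline{1},0}}

\begin{document}
\begin{frontmatter}
\title{On Inhibition of Rayleigh--Taylor Instability by Capillarity between Non-slip or Slip Walls in Two and Three Dimensions}
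\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jiang--Li--Zhang proved that capillarity above a threshold $\kc$ inhibits the Rayleigh--Taylor instability in the two-dimensional incompressible Navier--Stokes--Korteweg equations with Navier boundary condition. Jiang--Zhang--Zhang treated three dimensions with the same boundary condition and further restrictions at the walls. For non-slip walls only linear stability was known. We prove nonlinear stability for every $\kappa>\kc$ in a horizontally periodic slab, in two and three dimensions, under either the non-slip or the Navier condition. The perturbation of density and velocity is small in $H^3\times H^2$, and the initial density need not be a rearrangement of the equilibrium. The density converges in $H^1$ to the monotone rearrangement of its initial value at the rate $t^{-1}$. We also show that this rate is optimal, that our two wall conditions on the initial density are necessary for such relaxation, and that the conclusion fails for every $\kappa\in(0,\kc]$, the endpoint included.
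\end{abstract}
\end{frontmatter}

\section{Introduction}

When a fluid at rest under gravity becomes denser with height, a small disturbance can usually lower the potential energy, and it then grows. This is the Rayleigh--Taylor (RT) instability \cite{Ray,Tay}. Internal capillarity works against it, because bending the level sets of the density costs energy. At the linear level, Bresch--Desjardins--Gisclon--Sart \cite{BDGS} showed that capillarity reduces the growth rate, and Li--Zhang \cite{LZ} found a threshold above which the problem with non-slip walls is stable.

The nonlinear stability theorems known to us all require slip walls. Here we give one proof for both kinds of walls, in two and three dimensions, and we determine which small perturbations relax to a stratified state. We first formulate the problem and describe the earlier results.

\subsection{Mathematical formulation for the capillary RT problem}

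Let $n\in\{2,3\}$, $\mathbb T=\mathbb R/\mathbb Z$, $\Sigma=\prod_{i<n}2\pi L_i\mathbb T$ and $\Omega=\Sigma\times(0,h)$. The two components of $\partial\Omega$ are called the walls. The subscript $\h$ refers to the first $n-1$ components. The incompressible Navier--Stokes--Korteweg equations with constants $\mu,\kappa,g>0$ are
\begin{equation}\label{NSK}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\qquad \dv v=0,\\
\rho(v_t+v\cdot\nabla v)+\nabla P-\mu\Delta v=\kappa\rho\nabla\Delta\rho-g\rho\mathbf e^n,\\
(\rho,v)|_{t=0}=(\rho^0,v^0).
\end{cases}
\end{equation}
On $\partial\Omega$ we impose the non-slip or the Navier condition:
\[
\text{(D)}\quad v=0,\qquad\text{or}\qquad\text{(N)}\quad v_n=0,\ \ \partial_nv_\h=0.
\]
We call this the capillary RT (CRT) problem. Each profile $\bar\rho(x_n)$ gives an equilibrium $(\bar\rho,0)$. Throughout, we assume
\begin{equation}\label{profile}
\bar\rho\in C^4[0,h],\qquad\inf\bar\rho>0,\qquad\inf|\bar\rho'|>0.
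\end{equation}
The RT case is $\bar\rho'>0$, and the last condition is the stabilizing condition of \cite{JLZ}. Write $[f]$ for the mean of $f$ over $\Sigma$, a function of $x_n$, and put $f^\sharp=f-[f]$. The threshold is
\begin{equation}\label{kc}
\kc:=\sup\left\{\frac{g\int_\Omega\bar\rho'\phi^2\dd x}{\int_\Omega|\bar\rho'\nabla\phi|^2\dd x}\ \middle|\ 0\ne\phi\in H^1_0(\Omega),\ [\phi]=0\right\}.
\end{equation}
In \cite{JLZ,JZZ} the supremum is over vertical components of solenoidal fields tangent to the walls. The value is the same, for (D) as well as (N). Indeed, such components have zero horizontal mean, and each $\phi\in C_c^\infty(\Omega)$ with $[\phi]=0$ is the vertical component of the solenoidal field $(-\nabla_\h\Delta_\h^{-1}\partial_n\phi,\phi)$.

Below the threshold, nonlinear instability was proved by Jiang--Li--Zhang \cite{JLZ} for (N) and by Nguyen \cite{Ng} for (D). Above it there are two nonlinear results.
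\begin{enumerate}[(1)]
\item Jiang--Li--Zhang \cite[Theorem 2.1]{JLZ} proved stability for $n=2$, case (N) and $\bar\rho\in C^5$. They use Lagrangian coordinates, and $\rho^0$ is the image of $\bar\rho$ under an area-preserving map.
\item Jiang--Zhang--Zhang \cite[Theorem 1.1]{JZZ} treated $n=3$ and case (N) in Eulerian coordinates. They assume $\bar\rho\in C^7$, $\bar\rho''=0$ on the walls, and $H^4\times H^3$ data with $\rho^0-\bar\rho=\partial_3^2\rho^0=0$ on the walls. The arXiv version also asks for $\partial_3\rho^0=0$ there, which under \eqref{profile} excludes arbitrarily small perturbations.
\end{enumerate}
A related theorem for quantum fluids in an infinite slab \cite{JZZZ} also uses (N); see \cite{JLW} for a recent account of the literature. For $n=2$ the capillary force is the Lorentz force of the field $\sqrt\kappa\,\nabla^\perp\rho$, up to a gradient. Non-resistive magnetohydrodynamics in a strip with non-slip walls was studied by Ren--Xiang--Zhang \cite{RXZ}, for constant density and without gravity.

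\subsection{Reformulation around the horizontal mean}

Put $\dot f:=f_t+v\cdot\nabla f$, $\Psi:=\kappa\Delta\rho-gx_n$ and $q:=P-\rho\Psi$. Then \eqref{NSK} becomes
\begin{equation}\label{sys}
\dot\rho=0,\qquad\rho\dot v+\nabla q-\mu\Delta v=-\Psi\nabla\rho,\qquad\dv v=0.
\end{equation}
The density will not return to $\bar\rho$ in general. We therefore use two decompositions,
\[
\rho=\bar\rho+\varrho=r+\theta,\qquad r:=[\rho],\quad\theta:=\rho^\sharp .
\]
The function $\varrho$ will stay small, while $\theta$ will decay. Note that $\Psi=[\Psi]+\kappa\Delta\theta$ and $[\Psi]'=\kappa r'''-g$.

\section{Main results and their proof strategies}

We use the following notations.
\begin{enumerate}[(1)]
\item Basic notations: $\langle t\rangle:=1+t$ and $\int:=\int_\Omega\dd x$. Repeated indices are summed. The relations $a\lesssim b$, $a\approx b$, $a=O(b)$ and the letters $c,C>0$ involve constants depending only on $\bar\rho,\mu,\kappa,g,\Omega$.
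\item Norms and spaces: $\|\cdot\|_k$ is the norm of $H^k:=H^k(\Omega)$, and $\an f:=\|f\|_0+\|\nabla_\h f\|_0$. The space $V$ consists of the solenoidal $z\in H^1$ with $z|_{\partial\Omega}=0$ in case (D), or $z_n|_{\partial\Omega}=0$ in case (N). Every $z\in V$ has $[z_n]=0$.
\item A \emph{strong solution} on $[0,T]$ has $\inf\rho>0$ and
\[
\rho\in C_tH^3,\qquad v\in C_tH^2\cap L^2_tH^3,\qquad v_t\in C_tL^2\cap L^2_tH^1.
\]
\item Total and lower-order energies and dissipations:
\begin{align*}
\E&:=\|\varrho\|_3^2+\|v\|_2^2,&\D&:=\|\nabla_\h\rho\|_2^2+\|v\|_3^2+\|v_t\|_1^2,\\
\EL&:=\|\Delta_\h\rho\|_1^2+\|v\|_2^2,&\DL&:=\|v\|_1^2+\|\Delta_\h v\|_1^2+\|v_t\|_1^2.
\end{align*}
\item The \emph{rearrangement} $\rho^*(x_n)$ of $\rho^0$ is the function that is monotone in the same sense as $\bar\rho$ and has the same distribution function on $\Omega$ as $\rho^0$.
\end{enumerate}

\begin{definition}
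A pair $(\rho^0,v^0)\in H^3\times H^2$ is \emph{admissible} if $v^0$ is solenoidal and satisfies the boundary condition, and if on each wall
\begin{equation}\label{wall}
\begin{cases}
\rho^0\text{ and }\partial_n\rho^0\text{ are constant}&\text{in case (D)},\\
\rho^0\text{ is constant and }\partial_n^2\rho^0=\beta(\partial_n\rho^0)^2\text{ for a constant }\beta&\text{in case (N)}.
\end{cases}
\end{equation}
In case (N) we also require $\int\rho^0v^0_\h=0$, which a Galilean transformation always achieves.
\end{definition}

The constants in \eqref{wall} may depend on the wall and need not be those of $\bar\rho$. Every stratified density with nonvanishing derivative satisfies \eqref{wall}, and so do its perturbations supported in $\Omega$.

\subsection{Stability}

\begin{thm}[Stability]\label{thm1}
Let $n\in\{2,3\}$, let the boundary condition be \textup{(D)} or \textup{(N)}, let $\bar\rho$ satisfy \eqref{profile}, and let $\kappa>\kc$. There is $\delta_0>0$ such that for all admissible data with
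\[
\epsilon:=\big(\|\rho^0-\bar\rho\|_3^2+\|v^0\|_2^2\big)^{1/2}\le\delta_0
\]
the CRT problem has a unique global strong solution. It satisfies
\begin{equation}\label{main1}
\sup_{t\ge0}\big(\E+\langle t\rangle^2\EL\big)+\int_0^\infty\big(\D+\langle t\rangle^2\DL\big)\dd t+\Big(\int_0^\infty\|v\|_{W^{1,\infty}}\dd t\Big)^2\lesssim\epsilon^2
\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{main2}
\langle t\rangle\|\rho-\rho^*\|_1+\langle t\rangle^{3/2}\big(\|v\|_0+\|v_t\|_0+\|v_n\|_1\big)\lesssim\epsilon.
\end{equation}
In particular, $\rho(t)\to\rho^*$ in $H^s$ for every $s<3$.
\end{thm}

\begin{rem}
The data of \cite[Theorem 2.1]{JLZ} are admissible when written in Eulerian coordinates. There $\rho^0\circ\zeta=\bar\rho$ and $\det\nabla\zeta=1$, with $\zeta_2=y_2$ and $\partial_2\zeta_1=0$ on the walls. Differentiating the determinant gives $\partial_2^2\zeta_2=0$ on the walls, and \eqref{wall} follows with $\beta=\bar\rho''/\bar\rho'^2$. Our decay rates for $\|v\|_0$, $\|v_t\|_0$ and $\|v\|_2$ equal those of \cite{JLZ}. On its smaller class of data, \cite{JLZ} also bounds the flow map in $H^3$ and obtains the rate $t^{-3/2}$ for the vertical displacement in $H^1$. We do not reprove this. By Theorem \ref{thm2}(1), the corresponding rate for the density is false on our class.
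\end{rem}

We now outline the proof. It is a two-tier energy method in the sense of Guo--Tice \cite{GT}. From \cite{JZZ} we take the Eulerian setting, the form $\int\kappa|\nabla f|^2+(\kappa\bar\rho'''-g)f^2/\bar\rho'$, the use of the vorticity equation to dissipate $\nabla_\h\rho$, and the weight $\langle t\rangle^2$ on tangential derivatives. Separating the horizontal mean is standard for stratified flows \cite{El}. Convergence to the rearrangement between non-slip walls is known for stably stratified Stokes--transport and Boussinesq flows \cite{DGL,Pa}; wall conditions on the density and its normal derivative appear in \cite{DGL}. Three further steps are needed here.
\begin{enumerate}[(1)]
\item We build the quadratic form on the moving profile $r(t)$. The non-decaying part of the density then produces no error in the lower tier.
\item Under (D) the vorticity satisfies no usable boundary condition. We therefore estimate $\psi=\Delta\varrho-b$, where $b$ is the harmonic extension of the trace of $\Delta\varrho$. Since $\psi\in H^1_0$, no boundary term appears, and $b_t$ drops out of the energy identity. The dissipation does not control $\nabla_\h b$. However, $\nabla_\h\rho\in H^2_0$, and Laplacians of such functions are orthogonal to harmonic functions. This reduces the order of the term containing $\nabla_\h b$.
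\item The remaining errors in the upper tier are quadratic, so small data do not absorb them. We absorb them by using the weight $K+t$ with $K$ large.
\end{enumerate}

\subsection{Sharpness}

\begin{thm}[Sharpness]\label{thm2}
Let $n\in\{2,3\}$, let the boundary condition be \textup{(D)} or \textup{(N)}, and assume \eqref{profile}.
\begin{enumerate}[(1)]
\item Let $\kappa>\kc$. There are $c,t_0>0$ such that for every $\epsilon\in(0,\delta_0]$ and $t\ge t_0$, some admissible datum of size $\epsilon$ gives $\|\rho(t)-\rho^*\|_1\ge c\epsilon/t$.
\item Suppose a global strong solution satisfies $\rho(t)\to\rho^\infty(x_n)$ in $H^s$ for some $s>5/2$, and $\partial_n\rho^\infty\ne0$ on the walls. Then $\rho^0$ satisfies \eqref{wall}.
\item Let $\bar\rho'>0$ and $0<\kappa\le\kc$. There are admissible data $(\rho^0,0)$ with $\|\rho^0-\bar\rho\|_3$ arbitrarily small such that $\inf_t\|\rho(t)-\rho^*\|_0>0$, the infimum being over the whole interval of existence.
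\end{enumerate}
\end{thm}

\begin{rem}
Thus the conclusion of Theorem \ref{thm1} holds if and only if $\kappa>\kc$. We do not decide whether the equilibrium is Lyapunov stable at $\kappa=\kc$, and we do not treat profiles whose derivative vanishes somewhere.
\end{rem}

Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. The Appendix contains the auxiliary inequalities and the local existence theorem.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Preliminary estimates}

For a strong solution $v\in L^2_tC^1(\overline\Omega)$. Its flow $X(t)$ is a volume-preserving $C^1$-diffeomorphism that maps each wall onto itself.

\begin{lem}\label{lemwall}
Consider a strong solution with $\rho^0$ constant on each wall. Then $\rho$ keeps these constant values. Let $J$ be the Jacobian of the restriction of $X$ to a wall. On that wall
\begin{equation}\label{inv}
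\partial_n\rho\circ X=J\,\partial_n\rho^0,\qquad\text{and in case \textup{(N)}}\quad Z\circ X=J^2Z|_{t=0},
\end{equation}
where $Z:=\partial_n^2\rho-\beta(\partial_n\rho)^2$ and $\beta$ is any constant. In case \textup{(N)}, $\int\rho v_\h$ is conserved. Hence admissibility is preserved, with the same constants.
\end{lem}

\begin{proof}
The first claim follows from $\rho\circ X=\rho^0$. So $\nabla_\h\rho=0$ on the walls. Also $J_t=-(\partial_nv_n\circ X)J$, because $\dv_\h v_\h=-\partial_nv_n$. The material derivatives of $\partial_n\rho$ and $\partial_n^2\rho$ are
\[
-\partial_nv\cdot\nabla\rho\qquad\text{and}\qquad-\partial_n^2v\cdot\nabla\rho-2\partial_nv\cdot\nabla\partial_n\rho .
\]
Both lie in $L^2_tH^1$, so we may compose with $X$ and take traces. The first trace is $-\partial_nv_n\partial_n\rho$. In case (N) we have $\partial_nv_\h=0$ and $\partial_n^2v_n=0$ on the walls, so the second is $-2\partial_nv_n\partial_n^2\rho$. This gives \eqref{inv}. In case (D), $X$ is the identity on the walls and $J=1$.

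For $z\in V$ we have $z\cdot\nabla\rho=0$ on the walls, so integration by parts gives
\begin{equation}\label{weakforce}
\int\Psi\nabla\rho\cdot z=-\kappa\int\nabla\rho\otimes\nabla\rho:\nabla z+g\int\rho z_n .
\end{equation}
In case (N), testing \eqref{sys} with constant horizontal vectors now shows that $\int\rho v_\h$ is conserved.
\end{proof}

Until the end of Subsection \ref{secclose}, $\kappa>\kc$ and $(\rho,v)$ is a strong solution on $[0,T]$ with admissible data and
\begin{equation}\label{apriori}
\sup_{[0,T]}\E\le\delta^2,
\end{equation}
where $\delta\in(0,1)$ is sufficiently small. Then $\rho\approx|\partial_n\rho|\approx|r'|\approx1$ and $\|\rho\|_3+\|r\|_{W^{2,\infty}}+\|\Psi\|_1\lesssim1$. Clearly $\EL\lesssim\E$ and $\EL+\DL\lesssim\D$. Poincar\'e's inequality gives
\begin{equation}\label{poin}
\|v\|_1\lesssim\|\nabla v\|_0,\qquad\|v_t\|_1\lesssim\|\nabla v_t\|_0+\|\rho_t\|_0\|v\|_0;
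\end{equation}
in case (N) we use $\int\rho v_\h=0$ and its time derivative. Define
\[
\M:=\DL^{3/8}\D^{1/8},\qquad\N:=\M+\D .
\]

\begin{lem}\label{lembasic}
We have
\begin{gather}
\|\theta\|_2+\|\nabla\theta\|_{L^\infty}+\an{\nabla^2\theta}\lesssim\|\nabla_\h\rho\|_2\le\sqrt\D,\label{b1}\\
\|\theta\|_1+\an{\nabla\theta}\lesssim\|\nabla_\h\rho\|_1,\qquad\|\nabla_\h\rho\|_1+\|\nabla_\h\rho\|_{L^\infty}\lesssim\|\Delta_\h\rho\|_1,\label{b2}\\
\|v_n\|_2+\|\nabla_\h v\|_{L^\infty}\lesssim\|\Delta_\h v\|_1,\qquad\|v\|_{W^{1,\infty}}+\sqrt{\DL}\lesssim\M,\label{b3}\\
\|\rho_t\|_1\lesssim\|v\|_1,\qquad\|\rho_t\|_2+\|\dot v\|_1\lesssim\sqrt{\DL}+\sqrt{\EL\D}\lesssim\min\{\N,\sqrt\D\}.\label{b4}
\end{gather}
\end{lem}

\begin{proof}
Estimates \eqref{b1}--\eqref{b3} follow from \eqref{A1}, \eqref{A3} and \eqref{A4}, together with $[v_n]=0$ and $\partial_nv_n=-\dv_\h v_\h$. For \eqref{b4}, write $-\rho_t=v_n\partial_n\rho+v_\h\cdot\nabla_\h\rho$ and use \eqref{A0}.
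\end{proof}

The next lemma estimates the velocity through the Stokes system. It involves the horizontally solenoidal part $v^\flat:=(v_\h-\nabla_\h\Delta_\h^{-1}\dv_\h v_\h,\,0)$ of $v$.

\begin{lem}\label{lemstokes}
For $k=0,1$,
\begin{gather}
\|v\|_{k+2}\lesssim\|v_t\|_k+\|\nabla_\h\rho\|_{k+1},\qquad\|v_t\|_0\lesssim\|v\|_2+\|\nabla_\h\rho\|_1,\label{st}\\
\|v\|_k\lesssim\|v_n\|_{k+1}+\|v_t\|_0+\|v\|_2^2+\|\theta\|_2\|\nabla_\h\rho\|_1.\label{flat}
\end{gather}
\end{lem}

\begin{proof}
We have $\Psi\nabla\rho=\nabla\pi+F$, where
\[
\pi:=\int_0^{x_n}[\Psi]r'\dd s+\kappa r'\partial_n\theta,\qquad
F:=\Psi\nabla\theta+\kappa\big(-r'\nabla_\h\partial_n\theta,\ r'\Delta_\h\theta-r''\partial_n\theta\big).
\]
By \eqref{A2}, \eqref{b1} and \eqref{b2}, $\|F\|_k\lesssim\|\nabla_\h\rho\|_{k+1}$. Also $\|v\cdot\nabla v\|_k\lesssim\delta\|v\|_{k+1}$. The first estimate in \eqref{st} follows from \eqref{A7} and \eqref{poin}. The second follows by multiplying \eqref{sys} by $v_t$.

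Let $z=v^\flat$ in case (D), and let $z$ be $v^\flat$ minus its mean over $\Omega$ in case (N). Then $z\in V$, $\|z\|_1\lesssim\|\nabla v^\flat\|_0$ and $\int\nabla v:\nabla z=\|\nabla v^\flat\|_0^2$. Since $z_n=0$ and $\dv_\h z_\h=0$,
\[
\Big|\int\Psi\nabla\rho\cdot z\Big|=\kappa\Big|\int\Delta\theta\,\nabla_\h\theta\cdot z_\h\Big|\lesssim\|\theta\|_2\|\nabla_\h\rho\|_1\|z\|_1
\]
by \eqref{A2}. Testing \eqref{sys} with $z$ therefore bounds $\|\nabla v^\flat\|_0$ by the last three terms of \eqref{flat}. Next, $v-v^\flat=(-\nabla_\h\Delta_\h^{-1}\partial_nv_n,v_n)$, so $\|v-v^\flat\|_k\lesssim\|v_n\|_{k+1}$. In case (N) this also gives $|\int\rho v^\flat|\lesssim\|v_n\|_1$. Poincar\'e's inequality now yields \eqref{flat}.
\end{proof}

\subsection{Stabilizing estimates}

For $f,\tilde f\in H^1_0$ define
\[
Q(f,\tilde f):=\int\big(\kappa\nabla f\cdot\nabla\tilde f+mf^\sharp\tilde f^\sharp\big),\qquad m:=\frac{\kappa r'''-g}{r'} .
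\]
The coefficient $m$ is only bounded in $L^2(0,h)$. But \eqref{A2} gives $\|mf^\sharp\|_0\lesssim\|f\|_1$, so $Q$ is bounded on $H^1_0$. The linearized force is represented by
\[
\mathcal B(f,z):=\kappa\int\nabla f\cdot\nabla(z\cdot\nabla\rho)-\int\Psi\nabla f\cdot z,\qquad f\in H^1_0,\ z\in V .
\]
Note that $z\cdot\nabla\rho\in H^1_0$.

\begin{lem}\label{lemQ}
For $f\in H_0^1$ and $z\in V$,
\begin{equation}\label{Q1}
Q(f,f)\approx\|f\|_1^2,\qquad\mathcal B(f,z)=Q(f,z\cdot\nabla\rho)+O\big(\sqrt\D\|f\|_1\|z\|_1\big).
\end{equation}
If $f\in C_tH^1_0$ and $\dot f\in L^2_tH^1_0$, then
\begin{equation}\label{Q2}
Q(f,\dot f)=\frac12\dt Q(f,f)+O\big(\N\|f\|_1^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\bar m:=(\kappa\bar\rho'''-g)/\bar\rho'$ and $f^\sharp=\bar\rho'\phi$. Then $\phi\in H^1_0$ and $[\phi]=0$. Integration by parts and \eqref{kc} give
\[
\int\big(\kappa|\nabla f^\sharp|^2+\bar m|f^\sharp|^2\big)=\int\big(\kappa|\bar\rho'\nabla\phi|^2-g\bar\rho'\phi^2\big)\ge(\kappa-\kc)\|\bar\rho'\nabla\phi\|_0^2 .
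\]
Since $\|m-\bar m\|_0\lesssim\delta$ and $Q(f,f)=\kappa\|\partial_n[f]\|_0^2+Q(f^\sharp,f^\sharp)$, the first claim follows.

Because $[z_n]=0$,
\[
-\int[\Psi]\nabla f\cdot z=\int[\Psi]'fz_n=\int mf^\sharp r'z_n=\int mf^\sharp(z\cdot\nabla\rho-z\cdot\nabla\theta).
\]
Thus $\mathcal B(f,z)-Q(f,z\cdot\nabla\rho)=-\int mf^\sharp z\cdot\nabla\theta-\kappa\int\Delta\theta\,\nabla f\cdot z$. Now \eqref{A2} and \eqref{b1} give the second claim.

For \eqref{Q2}, the gradient term is handled by \eqref{A8} and \eqref{b3}. Also $|\int mf^\sharp v\cdot\nabla f|\lesssim\M\|f\|_1^2$. It remains to treat $\int mf^\sharp f_t$. The function $e:=\int_\Sigma|f^\sharp|^2\dd x_\h$ satisfies $\|e\|_{H^1_0(0,h)}\lesssim\|f\|_1^2$ and belongs to $C_tH^1_0\cap W^{1,1}_tL^2$. The coefficient $m$ belongs to $C_tL^2$, and $m_t=(\kappa r_t'''-mr_t')/r'$ satisfies
\[
\|m_t\|_{H^{-1}(0,h)}\lesssim\|r_t\|_{H^2(0,h)}\lesssim\|\rho_t\|_2\lesssim\N .
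\]
Hence $2\int mf^\sharp f_t=\dt\int m|f^\sharp|^2-\langle m_t,e\rangle$, and \eqref{Q2} follows.
\end{proof}

\subsection{Tangential estimates}

We differentiate \eqref{sys} along the walls and in time. Let
\[
(f,u):=(\Delta_\h\rho,\Delta_\h v)\ \text{ for }k=1,\qquad(f,u):=(\rho_t,v_t)\ \text{ for }k=2,
\]
and put $\E_k:=\|f\|_1^2+\|u\|_0^2$ and $\tilde\E_k:=Q(f,f)+\|\sqrt\rho\,u\|_0^2$. In both cases $f\in C_tH^1_0$ and $u\in C_tL^2\cap L^2_tV$. By \eqref{b4}, \eqref{st} and \eqref{Q1},
\[
\tilde\E_k\approx\E_k,\qquad\tilde{\E}_{\mathrm L}:=\tilde\E_1+\tilde\E_2\approx\EL,\qquad\E_2\lesssim\DL .
\]

\begin{lem}\label{lemtan}
We have
\begin{gather}
\dt\tilde\E_k+c\|u\|_1^2\lesssim\N\E_k\quad(k=1,2),\label{Lk}\\
\dt\tilde{\E}_{\mathrm L}+c\DL\lesssim\N\EL.\label{L}
\end{gather}
\end{lem}

\begin{proof}
Differentiating the weak form of \eqref{sys} gives $\dot f+u\cdot\nabla\rho=G$ and, for all $z\in V$,
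\begin{equation}\label{lin}
\langle(\rho u)_t,z\rangle-\int\rho u\cdot(v\cdot\nabla z)+\mu\int\nabla u:\nabla z=\mathcal B(f,z)+\langle H,z\rangle .
\end{equation}
For $k=2$ we have $G=0$ and $H=-f\dot v-\rho u\cdot\nabla v$. For $k=1$, with sums over $i<n$,
\begin{align*}
G&=-2\partial_iv\cdot\nabla\partial_i\rho,\\
H&=-f\dot v-\rho u\cdot\nabla v-2\big(\partial_i\rho\,\partial_i\dot v+\rho\,\partial_iv\cdot\nabla\partial_iv+\kappa\,\partial_i\Delta\rho\,\nabla\partial_i\rho\big).
\end{align*}
In both cases $\|f\dot v\|_0\lesssim\|f\|_1\|\dot v\|_1$ and $\|u\cdot\nabla v\|_0\lesssim\|u\|_0\|v\|_3$. For $k=1$, \eqref{A1}, \eqref{A2} and Lemma \ref{lembasic} give
\begin{gather*}
\|G\|_1\lesssim\big(\|\nabla_\h v\|_{L^\infty}+\an{\nabla\nabla_\h v}\big)\|\nabla_\h\rho\|_2\lesssim\sqrt\D\|u\|_1,\\
\|\partial_i\rho\,\partial_i\dot v\|_0\lesssim\|f\|_1\|\dot v\|_1,\qquad
\|\partial_iv\cdot\nabla\partial_iv\|_0\lesssim\an{\nabla_\h v}\|v\|_3\lesssim\|u\|_0\|v\|_3,\\
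\Big|\int\partial_i\Delta\rho\,\nabla\partial_i\rho\cdot z\Big|\lesssim\sqrt\D\,\an{\nabla\nabla_\h\rho}\|z\|_1\lesssim\sqrt\D\|f\|_1\|z\|_1 .
\end{gather*}
So in both cases
\begin{equation}\label{GH}
\|G\|_1\lesssim\sqrt\D\|u\|_1,\qquad\|H\|_{V'}\lesssim\sqrt{\D\E_k}.
\end{equation}

In particular $(\rho u)_t\in L^2_tV'$. Since $\rho$ is Lipschitz in $(x,t)$, mollification in time justifies the choice $z=u$ in \eqref{lin}. The first two terms then give $\frac12\dt\|\sqrt\rho\,u\|_0^2$. Using $u\cdot\nabla\rho=G-\dot f$, Lemma \ref{lemQ} and \eqref{GH}, we obtain
\[
\frac12\dt\tilde\E_k+\mu\|\nabla u\|_0^2\lesssim\N\|f\|_1^2+\sqrt{\D\E_k}\,\|u\|_1 .
\]
Moreover $\|u\|_1^2\lesssim\|\nabla u\|_0^2+\D\E_k$. This follows from $[u]=0$ for $k=1$, and from \eqref{poin} for $k=2$. Young's inequality gives \eqref{Lk}. Finally, \eqref{flat} and \eqref{b3} give $\|v\|_1^2\lesssim\|\Delta_\h v\|_1^2+\|v_t\|_0^2+\D\EL$, and \eqref{L} follows.
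\end{proof}

The dissipation $\DL$ contains no norm of the density. The next lemma makes up for this.

\begin{lem}\label{lemcross}
There is a functional $\mathcal I$ with $|\mathcal I|\lesssim\EL$ such that
\begin{equation}\label{X}
c\EL-\dt\mathcal I\lesssim\sqrt{\DL\D}+\sqrt{\EL}\,\D .
\end{equation}
\end{lem}

\begin{proof}
Take $k=1$ and
\[
z:=\big(-\partial_n(\nabla_\h\rho/\bar\rho'),\ \Delta_\h\rho/\bar\rho'\big),\qquad\mathcal I:=\int\rho u\cdot z .
\]
The field $z$ is solenoidal. It lies in $V$, because on the walls $\nabla_\h\rho=0$ and, in case (D), also $\nabla_\h\partial_n\rho=0$. We have $\|z\|_0\lesssim\|f\|_1$, so $|\mathcal I|\lesssim\EL$. By \eqref{b4}, $\|z\|_1+\|z_t\|_0\lesssim\sqrt\D$. Hence \eqref{lin}, \eqref{Q1} and \eqref{GH} give
\[
\dt\mathcal I=Q(f,z\cdot\nabla\rho)+O\big(\sqrt{\DL\D}+\sqrt{\EL}\,\D\big).
\]
Now $z\cdot\nabla\rho=(r'/\bar\rho')f+z\cdot\nabla\theta$. Here $\|r'/\bar\rho'-1\|_{W^{1,\infty}}\lesssim\delta$, and $\|z\cdot\nabla\theta\|_1\lesssim\D$ by \eqref{A2} and \eqref{b1}. Therefore $Q(f,z\cdot\nabla\rho)\ge c\|f\|_1^2-C\sqrt{\EL}\,\D$. To finish, note that $\EL\lesssim\|f\|_1^2+\DL$ by \eqref{st}, and that $\DL\lesssim\sqrt{\DL\D}$.
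\end{proof}

\subsection{Normal estimates}

Let $w:=\Delta\varrho$. Let $b:=\mathcal Hw$ be the harmonic function equal to $w$ on $\partial\Omega$, and put $\psi:=w-b\in H^1_0$. Then $\|b\|_1+\|\psi\|_1\lesssim\sqrt\E$.

\begin{lem}\label{lemb}
We have $b_t\in L^2_tH^1$ and
\begin{gather}
\|v\cdot\nabla b\|_1\lesssim\M,\qquad\|\nabla_\h b\|_0+\|\nabla_\h\psi\|_0\lesssim(\D\E)^{1/4},\label{h1}\\
\Big|\int r'^2\nabla_\h w\cdot\nabla_\h b\Big|\lesssim\EL^{1/2}(\D\E)^{1/4}+\EL^{1/4}\D^{3/4},\label{h2}\\
\E\lesssim\|\nabla\psi\|_0^2+\|\varrho\|_0^2+\EL.\label{h3}
\end{gather}
\end{lem}

\begin{proof}
Applying $\Delta$ to $\dot\rho=0$ gives
\begin{equation}\label{weq}
\dot w=-\Delta v\cdot\nabla\rho-R,\qquad R:=2r''\partial_nv_n+2\partial_jv_i\,\partial_i\partial_j\theta+\bar\rho'''v_n .
\end{equation}
By \eqref{A2} and Lemma \ref{lembasic},
\begin{equation}\label{Rest}
\|R\|_1\lesssim\|v_n\|_2+\|v\|_{W^{1,\infty}}+\an{\nabla^2\theta}\|v\|_3\lesssim\N .
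\end{equation}
In particular $\dot w\in L^2_tH^1$. The second estimate in \eqref{h1} follows from \eqref{A6} and $\|\nabla_\h w\|_0^2\lesssim\min\{\D,\E\}$.

\emph{Case} (D). The flow fixes the walls pointwise, so $b_t=\mathcal H\dot w\in L^2_tH^1$. Let $d$ be the distance to $\partial\Omega$. Then $|v|\le d\|\nabla v\|_{L^\infty}$. Caccioppoli's inequality for the harmonic function $\nabla b$ gives $\|d\nabla^2b\|_0\lesssim\|\nabla b\|_0$. Hence $\|v\cdot\nabla b\|_1\lesssim\M$.

For $j<n$ the function $r'^2\partial_j\rho$ belongs to $H^2_0$, and $\partial_jb\in L^2$ is harmonic. So $\int\Delta(r'^2\partial_j\rho)\,\partial_jb=0$. Since $\partial_jw=\Delta\partial_j\rho$, this says
\[
\int r'^2\nabla_\h w\cdot\nabla_\h b=-\int\big(2(r'^2)'\partial_n\nabla_\h\rho+(r'^2)''\nabla_\h\rho\big)\cdot\nabla_\h b .
\]
By \eqref{A2}, the right side is $O(\|\nabla_\h\rho\|_1\|\nabla_\h b\|_0)$. This proves \eqref{h2}.

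\emph{Case} (N). Let $\tilde\beta(x_n)$ be the affine function that takes the two wall values of $\beta$. By \eqref{wall} and the trace theorem, $|\tilde\beta|\lesssim1$. Lemma \ref{lemwall} shows that $b=\mathcal H\Phi$ with $\Phi:=\tilde\beta(\partial_n\rho)^2-\bar\rho''$. We have $\Phi_t\in C_tH^1$ and $\|\Phi\|_2\lesssim1$. Hence $b_t\in C_tH^1$, $\|b\|_2\lesssim1$ and $\|v\cdot\nabla b\|_1\lesssim\M$. By \eqref{A6} and \eqref{A1},
\[
\|\nabla_\h b\|_0^2\lesssim\|\nabla_\h\Phi\|_0\|\nabla_\h\Phi\|_1\lesssim\sqrt{\EL\D}.
\]
This proves \eqref{h2}.

It remains to prove \eqref{h3}. Since $\partial_n^3\varrho=\partial_n\psi+\partial_nb-\partial_n\Delta_\h\rho$,
\[
\|\varrho\|_3\lesssim\|\varrho\|_0+\|\nabla_\h\rho\|_2+\|\nabla\psi\|_0+\|\nabla b\|_0 .
\]
By \eqref{A5}, $\|\nabla_\h\rho\|_2^2\lesssim\sqrt{\EL}\|\varrho\|_3$. By \eqref{A6}, $\|\nabla b^\sharp\|_0^2\lesssim\|\nabla_\h\rho\|_2\|\varrho\|_3$. The function $[b]$ is affine, so
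\[
\|\nabla[b]\|_0\lesssim\|[\varrho]''\|_{L^\infty}\lesssim\|\varrho\|_0^{1/6}\|\varrho\|_3^{5/6}.
\]
Young's inequality gives \eqref{h3}.
\end{proof}

\begin{lem}\label{lemhigh}
There is a functional $\tilde\E\approx\E$ such that
\begin{equation}\label{H}
\dt\tilde\E+c\D\lesssim\M\sqrt\E+\EL^{1/2}(\D\E)^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
Put $a:=\Delta v$. By \eqref{weq},
\[
\dot\psi=-a\cdot\nabla\rho-R-b_t-v\cdot\nabla b\in L^2_tH^1 .
\]
Since $b_t$ is harmonic and $\psi\in H^1_0$, we have $\int\nabla b_t\cdot\nabla\psi=0$. Hence \eqref{A8}, \eqref{Rest} and \eqref{h1} give
\begin{equation}\label{H0}
\frac12\dt\|\nabla\psi\|_0^2+I_1+I_2+I_3=O\big(\N\sqrt\E\big),
\end{equation}
where $I_1+I_2+I_3=\int\nabla(a\cdot\nabla\rho)\cdot\nabla\psi$ and
\begin{gather*}
I_1:=\int(\partial_ja_i-\partial_ia_j)\,\partial_i\rho\,\partial_j\psi,\\
I_2:=\int\partial_ia_j\,\partial_i\rho\,\partial_j\psi,\qquad I_3:=\int a_i\,\partial_i\partial_j\rho\,\partial_j\psi .
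\end{gather*}

(1) Since $\dv a=0$ and $\psi\in H^1_0$,
\[
I_2=-\int\partial_ia_j\,\partial_i\partial_j\rho\,\psi=\int a_n\partial_n(r''\psi)-\int\partial_ia_j\,\partial_i\partial_j\theta\,\psi .
\]
Splitting $\rho=r+\theta$ in $I_3$ as well, we get from \eqref{A2} and Lemma \ref{lembasic}
\[
|I_2|+|I_3|\lesssim\big(\|v_n\|_2+\|v\|_3\an{\nabla^2\theta}\big)\|\psi\|_1\lesssim\N\sqrt\E .
\]

(2) Taking the curl of \eqref{sys} removes the pressure:
\[
\mu(\partial_ja_i-\partial_ia_j)=T_{ij}+\partial_j(\rho\dot v_i)-\partial_i(\rho\dot v_j),\qquad T_{ij}:=\partial_j\Psi\,\partial_i\rho-\partial_i\Psi\,\partial_j\rho .
\]
By \eqref{b4}, $\|\rho\dot v\|_1\lesssim\N$. We have $T_{nn}=0$, and each term of every other entry contains a horizontal derivative. So
\[
\|T\|_0\lesssim\|\nabla_\h\Psi\|_0+\|\nabla_\h\rho\|_{L^\infty}\lesssim\sqrt\D .
\]
By \eqref{b1}, replacing $\nabla\rho$ by $r'\mathbf e^n$ in $\int T_{ij}\partial_i\rho\,\partial_j\psi$ costs $O(\D\sqrt\E)$. For $j<n$,
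\[
T_{nj}=\kappa r'\partial_jw+\kappa\,\partial_n\theta\,\partial_jw-\partial_n\Psi\,\partial_j\rho .
\]
The last two terms are $O(\D)$ and $O(\sqrt{\EL})$ in $L^2$, by \eqref{b1} and \eqref{b2}. With $\psi=w-b$, \eqref{h1} and \eqref{h2}, we obtain
\[
\mu I_1=\kappa\|r'\nabla_\h w\|_0^2+O\big(\N\sqrt\E+\EL^{1/2}(\D\E)^{1/4}+\EL^{1/4}\D^{3/4}\big).
\]

(3) Since $\nabla_\h\rho=0$ on the walls, elliptic regularity gives $\|\nabla_\h\rho\|_2\lesssim\|\nabla_\h w\|_0$. With \eqref{st} this yields $\D\lesssim\|r'\nabla_\h w\|_0^2+\DL$. The term $\D\sqrt\E$ contained in $\N\sqrt\E$ is absorbed for small $\delta$. By Young's inequality, $\EL^{1/4}\D^{3/4}$ is absorbed at the cost of a multiple of $\EL$, and $\EL\lesssim\EL^{1/2}(\D\E)^{1/4}$. Also $\dt\|\varrho\|_0^2=-2\int\bar\rho'v_n\varrho\lesssim\M\sqrt\E$. Thus \eqref{H0} gives
\[
\dt\big(\|\nabla\psi\|_0^2+\|\varrho\|_0^2\big)+c\D\lesssim\DL+\M\sqrt\E+\EL^{1/2}(\D\E)^{1/4}.
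\]
Add a fixed large multiple $\Lambda$ of \eqref{L} to absorb $\DL$, and decrease $\delta$ to absorb $\Lambda\D\EL$. We obtain \eqref{H} with $\tilde\E:=\|\nabla\psi\|_0^2+\|\varrho\|_0^2+\Lambda\tilde\E_{\mathrm L}$. By \eqref{h3}, $\tilde\E\approx\E$.
\end{proof}

\subsection{Total energy and decay-in-time estimates}\label{secclose}

Put $A:=\sup_{[0,T]}\E+\int_0^T\D\dd t$.

\begin{pro}\label{proap}
There is $\delta>0$, independent of $T$, such that if $A\le\delta^2$ and $\int_0^T\M\dd t\le\delta$, then
\[
A+\sup_{[0,T]}\langle t\rangle^2\EL+\int_0^T\langle t\rangle^2\DL\dd t+\Big(\int_0^T\M\dd t\Big)^2\lesssim\E(0).
\]
\end{pro}

\begin{proof}
Let $K\ge1$, $\tau:=K+t$ and
\[
B:=\sup_{[0,T]}\tau^2\EL+\int_0^T\big(\tau^2\DL+\tau\EL\big)\dd t .
\]
Until $K$ is fixed, all constants are independent of $K$. Multiply \eqref{L} by $\tau^2$ and integrate. Since $\int_0^T\N\dd t\le2\delta$,
\[
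B\lesssim K^2\E(0)+\delta B+\int_0^T\tau\EL\dd t .
\]
Multiply \eqref{X} by $\tau$ and integrate. Since $|\mathcal I|\lesssim\EL$, $\tau\ge K$ and $A\le1$,
\[
\int_0^T\tau\EL\dd t\lesssim\sup_{[0,T]}\tau\EL+\int_0^T\EL\dd t+\sqrt{AB}+A\sqrt B\lesssim K^{-1}B+\sqrt{AB}.
\]
For large $K$ and small $\delta$, these two estimates give
\begin{equation}\label{Bbound}
B\lesssim K^2\E(0)+A .
\end{equation}
By H\"older's inequality,
\begin{align}
\int_0^T\M\dd t&\le B^{3/8}A^{1/8}\Big(\int_0^\infty\tau^{-3/2}\dd t\Big)^{1/2}\lesssim K^{-1/4}B^{3/8}A^{1/8},\label{Mint}\\
\int_0^T\EL^{1/2}\D^{1/4}\dd t&\le B^{1/2}A^{1/4}\Big(\int_0^\infty\tau^{-2}\dd t\Big)^{1/4}=K^{-1/4}B^{1/2}A^{1/4}.\nonumber
\end{align}
Integrating \eqref{H} and using \eqref{Bbound}, we find
\[
A\lesssim\E(0)+K^{-1/4}(A+B)\lesssim K^2\E(0)+K^{-1/4}A .
\]
Now fix $K$ so large that the last term is absorbed. Then $A+B\lesssim\E(0)$, and \eqref{Mint} completes the proof.
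\end{proof}

\subsection{Completion of the proof}

Proposition \ref{proloc} gives a unique maximal strong solution, and Lemma \ref{lemwall} shows that it stays admissible. The quantities $A$ and $\int_0^T\M\dd t$ are continuous in $T$. If $\delta_0$ is small, Proposition \ref{proap} improves its own hypotheses by a factor of two. So they hold on the whole interval of existence. The lifespan in Proposition \ref{proloc} depends only on norms that are now bounded, so the solution is global. Estimate \eqref{main1} follows from Proposition \ref{proap} and \eqref{b3}.

By \eqref{b2} and interpolation,
\[
\|\theta\|_1\lesssim\epsilon\langle t\rangle^{-1},\qquad\|\theta\|_2\lesssim\epsilon\langle t\rangle^{-1/2}.
\]
Since $[v_n]=0$, we have $r_t=-[v\cdot\nabla\theta]$. Hence
\[
\|r_t\|_1\lesssim\|v_n\|_2\|\theta\|_2+\|v\|_2\|\nabla_\h\rho\|_1\lesssim\epsilon\langle t\rangle^{-1/2}\sqrt{\DL}+\epsilon^2\langle t\rangle^{-2}.
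\]
The Cauchy--Schwarz inequality and \eqref{main1} give $\int_t^\infty\|r_t\|_1\dd s\lesssim\epsilon^2\langle t\rangle^{-1}$. So $\rho(t)$ converges in $H^1$, with error $O(\epsilon\langle t\rangle^{-1})$, to a function of $x_n$. This limit is within $O(\epsilon)$ of $\bar\rho$ in $H^3$, so it is monotone in the same sense. It has the distribution function of $\rho^0$, because the flow preserves volume. Therefore it equals $\rho^*$.

Finally, \eqref{Lk} with $k=2$ and $\E_2\lesssim\DL$ give
\[
\dt\big(\langle t\rangle^3\tilde\E_2\big)\lesssim\langle t\rangle^2\DL+\N\langle t\rangle^3\tilde\E_2 .
\]
By Gronwall's lemma, $\|\rho_t\|_1+\|v_t\|_0\lesssim\epsilon\langle t\rangle^{-3/2}$. From $v_n=-(\rho_t+v_\h\cdot\nabla_\h\rho)/\partial_n\rho$ we get $\|v_n\|_1\lesssim\|\rho_t\|_1+\EL\lesssim\epsilon\langle t\rangle^{-3/2}$. Then \eqref{flat} with $k=0$ gives the same bound for $\|v\|_0$. This proves \eqref{main2} and Theorem \ref{thm1}.\qed

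\section{Proof of Theorem \ref{thm2}}\label{sec4}

(1) Fix $0\ne\chi\in C_c^\infty(0,h)$ and put $\vartheta_N:=\chi(x_n)\sin(Nx_n)\cos(x_1/L_1)$. For all large real $N$ and $0\le k\le3$ we have $\|\vartheta_N\|_k\approx N^k$. The data
\[
\rho^0=\bar\rho+\epsilon\vartheta_N/\|\vartheta_N\|_3,\qquad v^0=0
\]
are admissible, with $\|\theta(0)\|_2\approx\epsilon N^{-1}$ and $\EL(0)\lesssim\epsilon^2N^{-4}$. Since $\int_0^\infty\N\dd t\lesssim1$, \eqref{L} and Gronwall's lemma give
\[
\sup_{t\ge0}\EL+\int_0^\infty\DL\dd t\lesssim\epsilon^2N^{-4}.
\]
By \eqref{b4} and \eqref{main1},
\[
\|\theta(t)-\theta(0)\|_2\le\int_0^t\|\rho_t\|_2\dd s\lesssim\sqrt t\,\epsilon N^{-2}.
\]
So there is $c_1>0$ such that $\|\theta(t)\|_2\gtrsim\epsilon N^{-1}$ at $t=c_1N^2$. Since $\|\theta\|_3\lesssim\epsilon$, interpolation gives
\[
\|\rho(t)-\rho^*\|_1\ge\|\theta(t)\|_1\gtrsim\|\theta(t)\|_2^2/\|\theta(t)\|_3\gtrsim\epsilon N^{-2}=c_1\epsilon/t .
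\]
Every large $t$ has the form $c_1N^2$, so (1) is proved.

(2) The convergence holds in $C^1(\overline\Omega)$, and the trace of $\partial_n^2\rho$ converges in $L^2(\partial\Omega)$. The range of $\rho(t)$ on a wall does not depend on $t$. Hence $\rho^0$ is constant on each wall, and Lemma \ref{lemwall} applies.

In case (D), $\partial_n\rho$ is independent of $t$ on each wall, so it equals its constant limit. In case (N), \eqref{inv} shows that $\partial_n\rho$ never vanishes on the wall and that the integral of $|Z|\,|\partial_n\rho|^{-3}$ over the wall is conserved. Take for $\beta$ the wall value of $\partial_n^2\rho^\infty/(\partial_n\rho^\infty)^2$. Then this integral tends to zero. So $Z$ vanishes on the wall at $t=0$, which is \eqref{wall}.

(3) Let $\mathcal F(\rho):=\int(\frac\kappa2|\nabla\rho|^2+g\rho x_n)$. For admissible data $\rho_t=0$ on the walls, so $\int\Psi\nabla\rho\cdot v=-\int\Psi\rho_t=\dt\mathcal F(\rho)$. Hence
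\begin{equation}\label{law}
\dt\Big(\frac12\|\sqrt\rho\,v\|_0^2+\mathcal F(\rho)\Big)=-\mu\|\nabla v\|_0^2 .
\end{equation}
We construct data with less energy than their rearrangement. The energy is computed in level-set variables, as is done for its gravitational part in, for example, \cite{BMN}.

Let $\lambda\in(0,1)$ be close to $1$, and put $p:=\lambda\bar\rho$. Since $\lambda\kappa<\kc$, \eqref{kc} and density provide $\phi\in C_c^\infty(\Omega)$ with $[\phi]=0$ and
\begin{equation}\label{neg}
\int\big(\kappa p'^2|\nabla\phi|^2-gp'\phi^2\big)<0 .
\end{equation}
For small $s>0$ define $\rho^0$ by $\rho^0(x_\h,y+s\phi(x_\h,y))=p(y)$. Near the walls $\rho^0=p$, so $(\rho^0,0)$ is admissible. The norm $\|\rho^0-\bar\rho\|_3$ is as small as we wish if we choose first $1-\lambda$ and then $s$ small.

The change of variables $x_n=y+s\phi$ has Jacobian $1+s\partial_y\phi$, whose horizontal mean is $1$. Hence $\rho^*=p$. Using $[\phi]=0$ and the identity $\frac1{1+\alpha}=1-\alpha+\frac{\alpha^2}{1+\alpha}$, we compute in the variables $(x_\h,y)$
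\begin{align*}
\int|\nabla\rho^0|^2&=\int p'^2\,\frac{1+s^2|\nabla_\h\phi|^2}{1+s\partial_y\phi}=\int p'^2+s^2\int\frac{p'^2|\nabla\phi|^2}{1+s\partial_y\phi},\\
\int\rho^0x_n&=\frac12\int p\,\partial_y(y+s\phi)^2=\int py-\frac{s^2}2\int p'\phi^2 .
\end{align*}
By \eqref{neg}, $\mathcal F(\rho^0)<\mathcal F(\rho^*)$ for small $s$.

By \eqref{law}, $\mathcal F(\rho(t))\le\mathcal F(\rho^0)$, so $\rho(t)$ is bounded in $H^1$. Suppose $\rho(t_j)\to\rho^*$ in $L^2$ along some sequence of times. Weak lower semicontinuity would give $\mathcal F(\rho^*)\le\mathcal F(\rho^0)$, a contradiction. This proves (3).\qed

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

We use freely the Sobolev product estimates for $n\le3$:
\begin{equation}\label{A0}
\|f\tilde f\|_0\lesssim\|f\|_1\|\tilde f\|_1,\qquad\|f\tilde f\|_k\lesssim\|f\|_k\|\tilde f\|_2\quad(0\le k\le2).
\end{equation}

\begin{lem}[Anisotropic inequalities]
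Whenever the right sides are finite,
\begin{gather}
\|f^\sharp\|_k\lesssim\|\nabla_\h f\|_k\lesssim\|\nabla_\h^2f\|_k\lesssim\|\Delta_\h f\|_k,\label{A1}\\
\|f\tilde f\|_0\lesssim\an f\|\tilde f\|_1,\label{A2}\\
\|f^\sharp\|_{L^\infty}\lesssim\|\nabla_\h f\|_1,\label{A3}\\
\|f\|_{W^{1,\infty}}\lesssim\big(\|f\|_1+\|\Delta_\h f\|_1\big)^{3/4}\|f\|_3^{1/4},\label{A4}\\
\|\nabla_\h f\|_2^2\lesssim\|\Delta_\h f\|_1\|f\|_3,\label{A5}\\
\|\nabla(\mathcal Hf)^\sharp\|_0^2\lesssim\|\nabla_\h f\|_0\|f^\sharp\|_1,\label{A6}
\end{gather}
where $\mathcal Hf$ is the harmonic extension of $f|_{\partial\Omega}$.
\end{lem}

\begin{proof}
Let $f_\xi(x_n)$ be the horizontal Fourier coefficients of $f$, and let $|\cdot|_k$ be the norm of $H^k(0,h)$. Put $\langle\xi\rangle:=1+|\xi|$. We use
\[
\sup|f_\xi|^2\lesssim|f_\xi|_0|f_\xi|_1,\qquad|f_\xi|_k^2\lesssim|f_\xi|_{k-1}|f_\xi|_{k+1},\qquad\sum_\xi\langle\xi\rangle^{-3}<\infty .
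\]
The sum converges because $n-1\le2$. Parseval's identity gives \eqref{A1} and \eqref{A5}.

Next, $\sum_\xi\langle\xi\rangle\sup|\tilde f_\xi|^2\lesssim\|\tilde f\|_1^2$ and $H^{1/2}(\Sigma)\subset L^4(\Sigma)$. So $\tilde f\in L^\infty(0,h;L^4(\Sigma))$, while the norm of $f$ in $L^2(0,h;L^4(\Sigma))$ is $O(\an f)$. This gives \eqref{A2}.

For $\xi\neq0$ we have $\sup|f_\xi|\lesssim|\xi|^{-3/2}(|\xi|^2|f_\xi|_0)^{1/2}(|\xi||f_\xi|_1)^{1/2}$. Summing with H\"older's inequality gives \eqref{A3}. For all $\xi$,
\[
\sup|f_\xi|\lesssim\langle\xi\rangle^{-3/2}\big(\langle\xi\rangle^2|f_\xi|_0\big)^{3/4}|f_\xi|_2^{1/4}.
\]
Summing with exponents $2$, $8/3$, $8$, for $f$ and for $\nabla f$, gives \eqref{A4}. Finally,
\[
\|\nabla(\mathcal Hf)^\sharp\|_0^2\lesssim\sum_{\xi\ne0}|\xi|\big(|f_\xi(0)|^2+|f_\xi(h)|^2\big)\lesssim\sum_{\xi\ne0}|\xi||f_\xi|_0|f_\xi|_1,
\]
which gives \eqref{A6}.
\end{proof}

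\begin{lem}[Stokes estimates; classical, see \cite{ADN,Te}]
Let $k\in\{0,1\}$ and $f\in H^k$. If $v\in V$ satisfies $\mu\int\nabla v:\nabla z=\int f\cdot z$ for all $z\in V$, then $v\in H^{k+2}$. It solves $-\mu\Delta v+\nabla q=f$ with the boundary condition \textup{(D)} or \textup{(N)}, and
\begin{equation}\label{A7}
\|\nabla v\|_{k+1}+\|\nabla q\|_k\lesssim\|f\|_k .
\end{equation}
\end{lem}

\begin{lem}[Transport identity]
Let $v\in L^2_t(H^3\cap V)$, $f\in C_tH^1$ and $\dot f\in L^1_tH^1$. Then
\begin{equation}\label{A8}
\frac12\dt\|\nabla f\|_0^2=\int\nabla f\cdot\nabla\dot f-\int\partial_jv_i\,\partial_if\,\partial_jf .
\end{equation}
\end{lem}

\begin{proof}
The material derivative of $\partial_jf$ is $\partial_j\dot f-\partial_jv\cdot\nabla f\in L^1_tL^2$. So $\partial_jf\circ X\in W^{1,1}_tL^2$. Differentiate its squared norm, and use that $X$ preserves volume.
\end{proof}

\begin{pro}[Local existence]\label{proloc}
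Let $\rho^0\in H^3$ be constant on each wall, with $\inf\rho^0>0$. Let $v^0\in H^2\cap V$ satisfy the boundary condition. Then the CRT problem has a unique strong solution on $[0,T]$, where $T>0$ depends only on the fixed parameters and on upper bounds for $\|\rho^0\|_3$, $\|v^0\|_2$ and $1/\inf\rho^0$.
\end{pro}

\begin{proof}
Let $C_0$ denote constants with the stated dependence, and $C_M$ constants that also depend on $M$. Let $S$ be the set of $\tilde v\in L^2(0,T;V)$ with $\tilde v(0)=v^0$ and
\[
\operatorname*{ess\,sup}_{(0,T)}\big(\|\tilde v\|_2^2+\|\tilde v_t\|_0^2\big)+\int_0^T\big(\|\tilde v\|_3^2+\|\tilde v_t\|_1^2\big)\dd t\le M^2,
\]
where $M\ge1$ and $M\sqrt T\le1$. The set $S$ is complete for the norm of $Y:=L^\infty_tL^2\cap L^2_tH^1$. For $M\ge C_0$ it contains the solution of the homogeneous evolutionary Stokes problem with data $v^0$.

Given $\tilde v\in S$, solve $\rho_t+\tilde v\cdot\nabla\rho=0$ with data $\rho^0$. The standard transport estimate gives $\rho\in C_tH^3$, with $\|\rho\|_3\le\|\rho^0\|_3\exp(C\int_0^T\|\tilde v\|_3\dd t)\le C_0$ and $\|\rho_t\|_2\le C_M$. The infimum and the wall values of $\rho$ are those of $\rho^0$. Put $f:=-\rho\tilde v\cdot\nabla\tilde v-\Psi\nabla\rho$. By \eqref{A0},
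\[
\|f(0)\|_0\le C_0,\qquad\|f\|_1+\|f_t\|_{V'}\le C_M,\qquad\|f_t\|_0\le C_M(1+\|\tilde v_t\|_1).
\]
For the $V'$ bound, the term $\rho\tilde v\cdot\nabla\tilde v_t$ is integrated by parts.

Solve the linear problem $\rho v_t+\nabla q-\mu\Delta v=f$, $\dv v=0$, $v(0)=v^0$ by Galerkin's method with Stokes eigenfunctions. The approximations satisfy $\|v_t(0)\|_0\le C_0$. Differentiating in time and testing with $v_t$ gives
\[
\sup_{[0,T]}\|v_t\|_0^2+\int_0^T\|v_t\|_1^2\dd t\le e^{C_MT}(C_0+C_MT).
\]
Also $\|f\|_0+\|v\|_0\le C_0+C_M\sqrt T$. By \eqref{A7}, $v\in S$ if $M$ is large in terms of $C_0$ and $T$ is then small.

Take two elements of $S$, and write $\triangle$ for differences. The transport equation gives $\|\triangle\rho\|_1\le C_M\sqrt T\|\triangle\tilde v\|_Y$. By \eqref{weakforce}, and by integration by parts in the convective term,
\[
\|\triangle f\|_{V'}+\|(\triangle\rho)v_t\|_{V'}\le C_M\big(\|\triangle\rho\|_1+\|\triangle\tilde v\|_0\big).
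\]
The energy estimate for $\triangle v$ then gives $\|\triangle v\|_Y\le C_M\sqrt T\|\triangle\tilde v\|_Y$. So $\tilde v\mapsto v$ is a contraction for small $T$.

Its fixed point solves \eqref{sys} and belongs to $L^2_tH^3\cap H^1_tH^1\subset C_tH^2$. Let $\mathbb P$ be the Leray projection. Then $\mathbb P(\rho v_t)=\mathbb P(f+\mu\Delta v)\in C_tL^2$. The operator $\mathbb P\rho$ is invertible on the range of $\mathbb P$ and continuous in $t$, so $v_t\in C_tL^2$. The difference estimate also proves uniqueness.
\end{proof}

\end{document}
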